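# A minimum principle for realizing convex geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalopin, Chepoi and Knauer proved that every ideal of a convex geometry is the family of orthants met by an explicit open cone, defined by one inequality for each critical rooted circuit and each positive circuit. We give a one-page proof from the axioms, for the same cone. Their inductive elimination procedure is replaced by looking at a smallest coordinate. Their bound by convex dimension follows in a few lines. Separately, a six-point example disproves their conjecture that all bouquets of convex geometries are realizable.

## 1. The theorem

Let $U$ be a set of size $n\ge 1$. We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$.

A *convex geometry* is a family $\mathcal C\subseteq 2^U$, whose members are called *convex*, such that:

- $\varnothing$ and $U$ are convex;
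- intersections of convex sets are convex;
- for every convex $X\neq U$ there is $e\notin X$ with $X+e$ convex.

The smallest convex set containing $X$ is denoted $\operatorname{conv}X$. An *ideal* is a subfamily $\mathcal I\subseteq\mathcal C$ that contains all convex subsets of its members.

The *trace* of a set $X$ on a set $C$ is $X\cap C$. We use the definitions of circuits in [CCK].

- A *rooted circuit* is a pair $(C,r)$, with $r\in C\subseteq U$, such that the traces of convex sets on $C$ are all subsets of $C$ except $C-r$.
- A rooted circuit $(C,r)$ is *critical* if $(\operatorname{conv}C)-e-r$ is convex for every $e\in C-r$. (The further requirement in [CCK] that $(\operatorname{conv}C)-r$ is not convex is automatic, since this set has trace $C-r$.)
- A *positive circuit* of $\mathcal I$ is a set $P\subseteq U$ such that the traces of members of $\mathcal I$ on $P$ are all subsets of $P$ except $P$.

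For $x\in\mathbb R^U$ put $x(S)=\sum_{e\in S}x_e$, and consider the inequalities

$$x(C-r)-n\,x_r<0\qquad\text{for rooted circuits }(C,r),\tag{1}$$

$$x(P)<0\qquad\text{for positive circuits }P.\tag{2}$$

Let $K$ be the open cone defined by all of them. Let $K_0\supseteq K$ be defined by (2) together with (1) for critical circuits only. The *orthant* $O(X)$ consists of the vectors that are positive on $X$ and negative on $U\setminus X$.

**Theorem 1** ([CCK, §5.1]). *Let $\mathcal I$ be an ideal of a convex geometry on $U$. For every $X\subseteq U$, the following are equivalent:*

*(a) $X\in\mathcal I$;*

*(b) $O(X)$ meets $K$;*

*(c) $O(X)$ meets $K_0$.*

In the terminology of [CCK], each of $K$ and $K_0$ *realizes* $\mathcal I$ together with the coordinate hyperplanes. If there are $m$ critical and $k$ positive circuits, then $K_0$ has at most $m+k$ facets. For $\mathcal I=\mathcal C$ there are no positive circuits, so every convex geometry is realized in $\mathbb R^n$ by a cone with at most $m$ facets.

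### Previous work

Rooted and critical circuits are due to Korte and Lovász [KL]. Kashiwabara, Nakamura and Okamoto [KNO] represented every convex geometry as a generalized convex shelling. Richter and Rogers [RR] gave a shorter proof of that result using linear orders. Their argument does not treat ideals or the bound by critical circuits.

The only proof of Theorem 1 that I know is the one in [CCK]. For $K$, it uses the Korte–Lovász theorem that rooted circuits determine the convex sets, and the fact that convex geometries are isometric in the hypercube.

Its main work is the statement for $K_0$. For each nonconvex $X$, it builds a separating inequality by reverse induction on $|X|$. The inductive step finds a cycle in an auxiliary digraph, eliminates variables around the cycle by a second induction, and estimates the resulting coefficients to recover the induction hypothesis.

### What is new

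We do not separate a whole orthant from the cone. Given a point $x\in O(X)$ with $X$ nonconvex, we find one critical inequality that fails at that point. **Its root is an element of $\operatorname{conv}X$ at which $x$ is smallest.** This is the familiar argument behind the minimum principle for superharmonic functions.

For example, take the intervals of $1<2<3<4$, as in [CCK]. The critical inequalities are $x_1+x_3<4x_2$ and $x_2+x_4<4x_3$. Neither alone excludes the orthant of $\{1,4\}$. But at each point of that orthant, the inequality rooted at the smaller of $x_2,x_3$ fails.

This choice removes both inductions, the digraph, the elimination and its coefficient estimates. It also handles $K$ and $K_0$ together, and the proof uses no outside result.

The other ingredients are known, and we prove them in full. Lemma 2 is standard [EJ]. Reading a circuit off the extreme points of a minimal convex set also occurs in [CCK]. Our proof of (a)⇒(b) is their construction, made explicit with exponential weights like those of [RR].

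Section 2 contains the entire proof. Sections 3 and 4 are supplements, and the counterexample in Section 4 is, to my knowledge, new.

## 2. Proof of Theorem 1

A point $e$ of a convex set $D$ is *extreme* if $D-e$ is convex.

**Lemma 2.** *Let $E$ be the set of extreme points of a convex set $D$.*

*(i) $D\setminus S$ is convex for every $S\subseteq E$.*

*(ii) Every convex set containing $E$ contains $D$.*

*Proof.* For (i), intersect $D$ with the sets $D-e$, $e\in S$.

For (ii), let $A$ be a convex set not containing $D$. Grow $A$ to $U$ one point at a time through convex sets. Let $B$ be the last of these sets not containing $D$, and let $B+e$ be the next. Then $D-e=B\cap D$ is convex and $e\in D\setminus B$. Hence $e\in E\setminus A$. ∎

### (a)⇒(b)

Let $X\in\mathcal I$. List $U\setminus X$ as $e_1,e_2,\dots$ so that every set $X_i=X\cup\{e_1,\dots,e_i\}$ is convex, where $X_0=X$. Fix any $t\ge 2n$ and define $x\in O(X)$ by

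$$x_e=1\quad(e\in X),\qquad x_{e_i}=-t^{\,i}.\tag{3}$$

We check the inequality of an arbitrary circuit $C$, rooted or positive.

If $C\subseteq X$, the circuit is not positive, because $X\in\mathcal I$ has trace $C$. So its inequality reads $|C|-1-n<0$, which is true.

Otherwise, let $i$ be largest with $e_i\in C$. The convex set $X_{i-1}$ has trace $C-e_i$, so $e_i$ is not the root. It therefore contributes $-t^i$ to the left side of the inequality. The other coordinates in $C$ have absolute value at most $t^{i-1}$, so together they contribute less than $2n\,t^{i-1}\le t^i$. Thus the left side is negative, and $x\in K$.

### (b)⇒(c)

This holds because $K\subseteq K_0$.

### (c)⇒(a)

Let $x\in K_0\cap O(X)$.

**Step 1: $X$ is convex.** Suppose not, and choose $r\in\operatorname{conv}X$ with $x_r$ minimum. Then $x_r<0$. So $X\subseteq(\operatorname{conv}X)-r$, and hence $r$ is not extreme in $\operatorname{conv}X$.

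Let $D\subseteq\operatorname{conv}X$ be a minimal convex set containing $r$ as a non-extreme point, and let $E$ be its set of extreme points. For $e\in E$, the set $D-e$ is a smaller convex set containing $r$. By minimality,

$$D-e-r\ \text{ is convex for every } e\in E.\tag{4}$$

We claim that $(E+r,r)$ is a critical rooted circuit. Consider traces on $E+r$.

- For $S\subseteq E$, the convex set $D\setminus S$ has trace $(E\setminus S)+r$.
- For nonempty $S\subseteq E$, the convex set $\bigcap_{e\in S}(D-e-r)$ has trace $E\setminus S$.
- No convex set has trace $E$, by Lemma 2(ii).

So $(E+r,r)$ is a rooted circuit. Lemma 2(ii) gives $\operatorname{conv}(E+r)=D$, so it is critical by (4).

Its inequality (1), the choice of $r$, and $x_r<0$ now give

$$n\,x_r\;>\;x(E)\;\ge\;|E|\,x_r\;\ge\;n\,x_r,$$

a contradiction.

**Step 2: $X\in\mathcal I$.** Suppose not. By Step 1 we can choose a minimal convex set $D\subseteq X$ outside $\mathcal I$. Let $E$ be its set of extreme points.

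For nonempty $S\subseteq E$, the convex set $D\setminus S$ lies in $\mathcal I$ by minimality, and its trace on $E$ is $E\setminus S$. No member of $\mathcal I$ contains $E$: by Lemma 2(ii) it would contain $D$, forcing $D\in\mathcal I$. So $E$ is a positive circuit. But $E\subseteq X$ gives $x(E)\ge0$, contradicting (2).

This proves Theorem 1. ∎

## 3. Realization in the convex dimension

The other general realization theorem of [CCK] has a separate proof there, dual to that of [RR]. A realization of the same kind can be found inside $K$.

A convex geometry $\mathcal C$ has *convex dimension at most $d$* if there are $d$ linear orders on $U$, with rank functions $j_1,\dots,j_d:U\to\{1,\dots,n\}$, such that the convex sets are exactly the sets

$$X(k_1,\dots,k_d)=\{e: j_i(e)\le k_i\text{ for all }i\},\qquad k_i\in\{0,\dots,n\}.$$

**Corollary 3** ([CCK, §5.2]). *If $\mathcal C$ has convex dimension at most $d$, then it is realizable in $\mathbb R^d$. More precisely, there is an affine map $f:\mathbb R^d\to\mathbb R^U$ such that $f(\mathbb R_{>0}^d)$ meets $O(X)$ if and only if $X\in\mathcal C$.*

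The realization consists of the hyperplanes $f_e=0$ and the open convex set $\mathbb R^d_{>0}$.

*Proof.* Take $\mathcal I=\mathcal C$ and $t=2n+2d$. Put

$$f_e(y)=1-\sum_{i=1}^d y_i\,t^{\,j_i(e)}.$$

The all-ones vector is the vector (3) for $X=U$. Initial segments of each order are convex, so each vector $(-t^{j_i(e)})_{e\in U}$ is a vector (3) for $X=\varnothing$. All these vectors lie in the convex cone $K$, and hence $f(\mathbb R^d_{>0})\subseteq K$. By Theorem 1, only orthants of convex sets are met.

Conversely, for $X=X(k_1,\dots,k_d)$ take $y_i=2t^{-k_i-1}$. Then $f_e(y)\ge1-2d/t>0$ for $e\in X$, and $f_e(y)\le-1$ for $e\notin X$. ∎

## 4. Bouquets need not be realizable

A *bouquet of convex geometries* is an intersection-closed family $\mathcal B$ containing $\varnothing$ such that, for any members $Y\subsetneq X$, some $e\in X\setminus Y$ has $Y+e\in\mathcal B$. Nonempty ideals are bouquets, and it is conjectured in [CCK, §6] that every bouquet is realizable.

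Step 1 above uses $\operatorname{conv}X$, which need not exist in a bouquet. In fact the conjecture is false.

Let $U=\{a_1,a_2,b_1,b_2,u,v\}$. Let $\mathcal B$ consist of the sets $X\subseteq U$ obeying the following rules for all $i,j\in\{1,2\}$:

1. If $a_i,u\in X$, then $v\in X$.
2. If $b_j,v\in X$, then $u\in X$.
3. If $a_i,b_i\in X$, then $X$ contains both $u$ and $v$.
4. If $a_i,b_j\in X$ with $i\ne j$, then $X$ contains neither $u$ nor $v$.

**Proposition 4.** *The family $\mathcal B$ is a bouquet of convex geometries, but no convex subset of $\mathbb R^U$ meets exactly the orthants $O(X)$ with $X\in\mathcal B$.*

This excludes realizations in every dimension. Indeed, the six affine functions defining the hyperplanes of a realization would map its convex set onto such a subset of $\mathbb R^U$.

*Proof.* **$\mathcal B$ is a bouquet.** Each rule holds for $\varnothing$ and is preserved by intersections. By rules 3 and 4, no member contains three of $a_1,a_2,b_1,b_2$. So every member lies in one of the following sets $M$, and in each case the members inside $M$ form a convex geometry on $M$.

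- $M=\{a_1,a_2,u,v\}$. To extend a member, add $v$ if it is missing, and otherwise add any point.
- $M=\{b_1,b_2,u,v\}$. Do the same with $u$.
- $M=\{a_i,b_i,u,v\}$. The members are the intervals of the sequence $a_i,v,u,b_i$.
- $M=\{a_i,b_j\}$ with $i\neq j$. All subsets are members.

Given members $Y\subsetneq X\subseteq M$, grow $Y$ to $M$ one point at a time through members, and intersect each set with $X$. The first intersection larger than $Y$ is the required member $Y+e$.

**$\mathcal B$ is not realizable.** Suppose a convex set $N\subseteq\mathbb R^U$ meets exactly the stated orthants. It contains a point with no zero coordinate. By moving towards that point, we see that points with no zero coordinate are dense in $N$. So, by rule 1, $N$ misses the open cone

$$\{x: x_{a_i}>0,\ x_u>0,\ x_v<0\}.$$

By the separating hyperplane theorem, some nonzero linear form is nonnegative on $N$ and nonpositive on this cone. Being nonpositive on the cone, it has the form

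$$\gamma x_v-\alpha x_u-\delta x_{a_i},\qquad \gamma,\alpha,\delta\ge0.$$

Evaluating it at points of $N$ in the orthants of the members $\{a_i,u,v\}$, $\{a_i\}$ and $\{u\}$ gives $\gamma>0$, $\alpha>0$ and $\delta>0$, respectively.

The same argument applies to rule 2. Thus there are constants $\alpha_i,\beta_j>0$ such that, on $N$,

$$x_{a_i}>0\ \Rightarrow\ x_v>\alpha_i x_u,\qquad\qquad x_{b_j}>0\ \Rightarrow\ x_u>\beta_j x_v.$$

When $x_{a_i}$ and $x_{b_j}$ are both positive, it follows that $x_v>\alpha_i\beta_j\,x_v$.

The members $\{a_i,b_i,u,v\}$ have $x_v>0$, so $\alpha_1\beta_1<1$ and $\alpha_2\beta_2<1$. The members $\{a_1,b_2\}$ and $\{a_2,b_1\}$ have $x_v<0$, so $\alpha_1\beta_2>1$ and $\alpha_2\beta_1>1$. Hence $\alpha_1\alpha_2\beta_1\beta_2$ is both smaller and larger than $1$, a contradiction. ∎
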